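\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\textsc{Step #1.}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

\title[Sharp Discretization and Duality]{Besov and Triebel--Lizorkin Spaces on Filtered Lie Groups with Polynomial Growth: Sharp Discretization and Duality}
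\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the parameters for which the atomic decomposition theorem holds in the Besov and Triebel--Lizorkin spaces of a filtered Lie group with polynomial volume growth, when the size of the atoms is measured in a weighted $L^u$ norm. The answer covers $0<p,q\le\infty$, $1\le u\le\infty$, and all endpoints. We do the same for the coefficients of a distribution against a system of atoms, and we identify the duals of the Triebel--Lizorkin spaces in the range which had remained open.
\end{abstract}

\maketitle

\section{Introduction}

Atomic decompositions turn questions about Besov and Triebel--Lizorkin spaces into questions about sequences. They were developed on $\R^n$ by Frazier and Jawerth~\cite{FJ}, and have counterparts on metric spaces endowed with a self-adjoint operator~\cite{Hu,KP} and on homogeneous groups~\cite{HRRV}. An atom has some smoothness, some cancellation and some decay, and one wishes to know how much of each is needed. The usual method is to bound each entry of a suitable matrix and then apply a theorem on almost diagonal operators. The hypotheses of that theorem were shown to be sharp in~\cite{BHYY} for Besov spaces, and for Triebel--Lizorkin spaces with $q\ge\min(1,p)$. However, if the atoms are controlled in an integral norm, like the molecules of Taibleson and Weiss~\cite{TW}, then the entries cannot all be extremal at once, and the method loses information.

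Atoms of this kind arise on filtered Lie groups. There, Besov and Triebel--Lizorkin spaces were introduced in~\cite{BCP} by means of the weighted subcoercive operators of~\cite{ER}. For groups with polynomial growth, Calzi~\cite{C} treated the whole range $p,q\in(0,\infty]$. Let $Q$ be the local dimension of the group, $Q_G$ its dimension at infinity, and $D=\max(Q,Q_G)$. Consider atoms with smoothness $k$, cancellation $s$ and decay $N$, measured in $L^u$ (Definition~\ref{def:atoms}). Put $\ell=\min(1,p)$ for $B^{p,q}_\alpha$ and $\ell=\min(1,p,q)$ for $F^{p,q}_\alpha$. The following results are proved in~\cite{C}:
\begin{itemize}
\item the atomic decomposition theorem holds if $k>\alpha+Q/u$, $s>Q(1/\ell-1/u)-\alpha$, and $N>D/\ell$ (Theorems 4.14 and 4.15 there);
\item the coefficients of an element of the space against the atoms lie in the corresponding space of sequences if $k>Q(1/\ell-1/u')-\alpha$, $s>\alpha+Q/u'$, and $N>D/\ell$ (Propositions 5.9 and 5.10);
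\item the duals are the expected ones, except possibly for $F^{p,q}_\alpha$ with $q<1<p$ (Theorems 5.1 and 5.2). The corresponding question for sequences is explicitly left open after Proposition 5.4.
\end{itemize}
These techniques are applied to interpolation and pointwise multiplication in~\cite{C2}.

Our aim is to find the exact range of validity of all three statements. For $t\in(0,\infty]$ put $\gamma_u(t)=(1-1/t)_++(1/t-1/u)_+$, and for $\theta\ge0$ consider the conditions
\begin{align*}
\Ab(t,\theta):&\quad k>\alpha+Q\Big(\frac1u-\frac1t\Big)_+, && s>Q\Big(\frac1t-1\Big)_+-\alpha, && N>\theta\gamma_u(t);\\
\Ab^*(t,\theta):&\quad k>Q\Big(\frac1t-\frac1{u'}\Big)_+-\alpha, && s>\alpha, && N>\frac{\theta}{\min(t,u')}.
\end{align*}
Our main result, Theorem~\ref{teo:syn}, states that \emph{the atomic decomposition theorem holds in $B^{p,q}_\alpha$ if and only if $\Ab(p,D)$ holds, and in $F^{p,q}_\alpha$ if and only if $\Ab(p,D)$ and $\Ab(q,Q)$ hold.} Theorem~\ref{teo:an} is the same statement for coefficients, with $\Ab^*$ in place of $\Ab$. Theorem~\ref{teo:dual} settles the missing case of duality.

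All three thresholds of~\cite{C} are lowered. For instance, when $p=q=u$, the requirements $k>\alpha+Q/p$, $s>Q/p'-\alpha$, $N>D$ become $k>\alpha$, $s>-\alpha$, $N>D/p'$. Notice also that $p$ and $q$ never occur in the same inequality, and that $q$ only sees the local dimension.

Two lemmas on matrices account for this. Lemma~\ref{lem:two} shows that a matrix of finite width is bounded on $f^{p,q}$, with a loss polynomial in the width, if it is bounded on $f^{p,p}$ and, at small scales, on $f^{q,q}$. It is a discrete relative of the Calder\'on--Zygmund estimates with logarithmic loss in~\cite{Se,PRS}. Lemma~\ref{lem:glue} goes in the opposite direction: it turns counterexamples on $f^{q,q}$ into counterexamples on $f^{p,q}$ by repeating them at many scales. The idea of detecting $q$ in this way goes back to Christ and Seeger~\cite{CS}; see also~\cite{SU}. As for duality, the result on sequences is due to Verbitsky~\cite{V} for dyadic cubes in $\R^n$ and $p<\infty$; see also~\cite{Bo}. We give a direct proof which applies to lattices and includes $p=\infty$.

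The paper is organized as follows. Section~\ref{sec:2} lists the results of~\cite{C} that we use and contains two auxiliary lemmas. Section~\ref{sec:3} contains the lemmas on matrices. Section~\ref{sec:4} is devoted to Theorems~\ref{teo:syn} and~\ref{teo:an}. The necessity part of the latter relies on duality, and is proved at the end of Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

Functions are scalar-valued, and $0\in\N$. We write $t'$ for the conjugate exponent of $t$, with $t'=\infty$ if $t\le1$. We fix $\eps\in(0,1)$, $\delta>0$ and $R\ge2$. Implicit constants may depend on these numbers, on the group and the operator, and on the parameters of the spaces and of the atoms. They never depend on levels, on indices, or on the integers $h,l,m,n$.

\subsection{Filtrations and Weighted Subcoercive Operators}

We refer to~\cite[Section 2]{C} for the definitions. Let $G\ne\{e\}$ be a connected filtered Lie group with polynomial volume growth and Haar measure $\beta$. Each left-invariant differential operator $X$ has a degree $\deg X$, which is at least $1$ for non-zero vector fields, and a norm $|X|$. The left-invariant control distance $d$ satisfies
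\[
\beta(B(x,r))\asymp r^{Q}\quad(r\le1),\qquad \beta(B(x,r))\asymp r^{Q_G}\quad(r\ge1),
\]
where $Q>0$ is called $Q_*$ in~\cite{C}. Thus the uncentred maximal operator $\Mc$ is of weak type $(1,1)$ and is bounded on $L^t$ for $t>1$. By the definition of $d$, if $r\le1$ and $|Xg|\lesssim|X|r^{-\deg X}$ when $X$ is the identity or a vector field, then $g$ has Lipschitz constant $\lesssim1/r$.

Let $\Lc$ be a formally self-adjoint weighted subcoercive operator of degree $\Df$, and put $L_j=\eps^{j\Df}\Lc$ for $j\in\N$. By~\cite[Proposition 2.26 and Corollary 2.27]{C}, if $\psi\in C_c^\infty(\R)$, then $\psi(L_j)$ is convolution with a Schwartz function, and its integral kernel satisfies
\begin{equation}\label{eq:kernel}
|\psi(L_j)(x,y)|\le C_{\psi,M}\,\eps^{-jQ}(1+d(x,y)/\eps^j)^{-M}\qquad\text{for every }M>0.
\end{equation}
Fix $\phi\in C^\infty_c(\R)$ with $\chi_{[-1,1]}\le\phi\le\chi_{[-2,2]}$. Put $\Phi_j=\phi(L_j)$, $\Delta_0=\Phi_0$, and $\Delta_j=\Phi_j-\Phi_{j-1}$ for $j\ge1$. Then $\Phi_jf\to f$ in $\Sr(G)$ for every $f\in\Sr(G)$~\cite[Lemma 3.7]{C}. We also fix operators $\widetilde\Delta_0=\psi_0(L_0)$ and $\widetilde\Delta_j=\psi_1(L_j)$, $j\ge1$, such that $\widetilde\Delta_j\Delta_j=\Delta_j$, where $\psi_0\in C^\infty_c(\R)$ and $\psi_1\in C_c^\infty(\R\setminus\{0\})$ are real. For $j\ge1$, estimate~\eqref{eq:kernel} applies to the product of $\Delta_j$ or $\widetilde\Delta_j$ with any fixed integer power of $L_j$.

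By~\cite[Corollary 4.3]{C}, there are $\tau_j\in C_c^\infty(B(e,\delta\eps^j))$ with $\chi_{B(e,\delta\eps^j/2)}\le\tau_j\le1$ and $|X\tau_j|\lesssim|X|\eps^{-j\deg X}$ for $X$ of bounded degree. We put $\tau_{j,y}=\tau_j(y^{-1}\,\cdot\,)$, and we write $\dirac_y$ for the point mass at $y$.

\subsection{Lattices and Spaces of Sequences}

We fix a reduced $(\eps,\delta,R)$-lattice $(x_\mu)_{\mu\in J}$. This means the following. The set $J$ is the disjoint union of the levels $J_j$, $j\in\N$. For $\mu\in J_j$ put
\[
|\mu|=j,\qquad r_\mu=\eps^j,\qquad B_\mu=B(x_\mu,\delta r_\mu),\qquad B^*_\mu=B(x_\mu,\delta Rr_\mu).
\]
On each level, the $B_\mu$ are pairwise disjoint and the $B_\mu^*$ cover $G$.

We choose Borel partitions $(E_\mu)_{\mu\in J_j}$ of $G$ with $B_\mu\subseteq E_\mu\subseteq B_\mu^*$. By~\cite[Lemma 4.2]{C}, there are also smooth partitions of unity $(\pi_\mu)_{\mu\in J_j}$, with $\pi_\mu$ supported in $B(x_\mu,2\delta Rr_\mu)$ and $|X\pi_\mu|\lesssim|X|r_\mu^{-\deg X}$. By comparison of volumes, for $l\in\N$ a ball of radius $\lesssim\eps^{j-l}$ contains $\lesssim V_{j,l}$ points of level $j$, where
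\[
V_{j,l}=\eps^{-lQ}\quad\text{if }l\le j,\qquad V_{j,l}=\eps^{-lD}\quad\text{if }l>j.
\]

For $\lambda\in\C^J$ put $\Sigma_q\lambda(x)=\|(\lambda_\mu\chi_{B_\mu}(x))_\mu\|_{\ell^q}$, and
\begin{align*}
\|\lambda\|_{p,q}&=\|\Sigma_q\lambda\|_{L^p}\qquad(p<\infty),\\
\|\lambda\|_{\infty,q}&=\sup_{n\in\N,\,x\in G}\eps^{-nQ/q}\|\Sigma_q(\lambda\chi_{\{|\mu|\ge n\}})\|_{L^q(B(x,\eps^n))}.
\end{align*}
We abbreviate $\|\lambda\|_{t,t}=(\sum_\mu|\lambda_\mu|^t\beta(B_\mu))^{1/t}$ to $\|\lambda\|_t$. The spaces $b^{p,q}_\alpha$ and $f^{p,q}_\alpha$ are defined by the quasi-norms
\[
\big\|(\eps^{-j\alpha}\|\lambda\chi_{J_j}\|_p)_j\big\|_{\ell^q}\qquad\text{and}\qquad\|(r_\mu^{-\alpha}\lambda_\mu)\|_{p,q}.
\]
These agree if $p=q$, and are comparable for sequences supported on one level. For both, $\xi\mapsto\||\xi|^{1/\rho}\|^\rho$ is a norm when $\rho=\min(1,p,q)$. Clearly,
\begin{equation}\label{eq:mono}
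\|\lambda\|_{p,q}\le\|\lambda\|_p\quad(p\le q),\qquad\|\lambda\|_p\lesssim\|\lambda\|_{p,q}\quad(q\le p).
\end{equation}
By~\cite[Lemma 5.5]{C}, if $F_\mu\subseteq B_\mu$ and $\beta(F_\mu)\ge\beta(B_\mu)/2$, then for all $p,q\in(0,\infty]$
\begin{equation}\label{eq:FS}
\|\lambda\|_{p,q}\lesssim\big\|\,\|(\lambda_\mu\chi_{F_\mu})_\mu\|_{\ell^q}\big\|_{L^p}.
\end{equation}
By the John--Nirenberg inequality~\cite[Lemma 5.6]{C}, for $t<\infty$
\begin{equation}\label{eq:JN}
\|\lambda\|_{t,q}\lesssim\|\lambda\|_{\infty,q}\qquad\text{if $\Sigma_q\lambda$ vanishes outside $B(e,1)$.}
\end{equation}
The adjoint of a matrix $T=(T_{\nu\mu})$ is always taken with respect to the pairing $\sum_\mu r_\mu^Q\lambda_\mu\overline{\eta_\mu}$. Thus $T^*_{\mu\nu}=(r_\nu/r_\mu)^Q\,\overline{T_{\nu\mu}}$.

\subsection{Besov and Triebel--Lizorkin Spaces}

Throughout, $\Xc$ is one of the spaces $B^{p,q}_\alpha(G)$ and $F^{p,q}_\alpha(G)$, with $p,q\in(0,\infty]$ and $\alpha\in\R$, and $\Xc_d$ is the corresponding space $b^{p,q}_\alpha$ or $f^{p,q}_\alpha$. By~\cite[Proposition 4.8]{C}, for every $f\in\Sr'(G)$
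\begin{equation}\label{eq:sampling}
\|f\|_\Xc\asymp\|\Sc f\|_{\Xc_d},\qquad\text{where}\quad(\Sc f)_\nu=\sup_{B_\nu^*}|\Delta_{|\nu|}f|.
\end{equation}
The reader may take this as the definition of $\Xc$. The space $\Xc$ embeds continuously in $\Sr'(G)$~\cite[Proposition 4.11]{C}. The closure of $\Sr(G)$ in $\Xc$ is denoted by $\mathring\Xc$.

\subsection{Auxiliary Results}

For a measurable function $F$ on $G$, put
\[
[F]_{j,v,t}=\eps^{jQ(1/t-1/v)}\big\|(\|F\|_{L^v(E_\kappa)})_{\kappa\in J_j}\big\|_{\ell^t}.
\]

\begin{lem}\label{lem:amalgam}
Take $t\in(0,\infty]$, $1\le v\le w\le\infty$, and $i,j,l\in\N$. The following hold:
\begin{enumerate}
\item if, for every $\mu\in J_j$, $g_\mu$ vanishes outside $B(x_\mu,\eps^{j-l})$ and $\|g_\mu\|_{L^v}\le\eps^{jQ/v}$, then $[\sum_{\mu\in J_j}\lambda_\mu g_\mu]_{j,v,t}\lesssim V_{j,l}^{\gamma_v(t)}\|\lambda\chi_{J_j}\|_t$;
\item $[F]_{i,v,t}\lesssim\eps^{-(i-j)_+Q(1/w-1/t)_+-(j-i)_+Q(1/t-1/v)_+}[F]_{j,w,t}$;
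\item the sequence $\eta_\mu=\eps^{-jQ/v}\|F\|_{L^v(B(x_\mu,\eps^{j-l}))}$, $\mu\in J_j$, satisfies $\|\eta\|_t\lesssim V_{j,l}^{1/\min(t,v)}[F]_{j,v,t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=V_{j,l}$.

(1) The matrix $\Gamma_{\kappa\mu}=\eps^{-jQ/v}\|g_\mu\|_{L^v(E_\kappa)}$ has $\lesssim V$ non-zero entries in each row and column, and its columns lie in the unit ball of $\ell^v$. For $t<\infty$ it follows that
\[
\Big(\sum_\mu\Gamma_{\kappa\mu}|\lambda_\mu|\Big)^t\lesssim V^{(t-1)_+}\sum_\mu\Gamma_{\kappa\mu}^t|\lambda_\mu|^t,\qquad\sum_\kappa\Gamma_{\kappa\mu}^t\lesssim V^{(1-t/v)_+}.
\]
So $\Gamma$ has norm $\lesssim V^{\gamma_v(t)}$ on $\ell^t$. This is also clear for $t=\infty$. Now use the triangle inequality in $L^v(E_\kappa)$.

(2) H\"older's inequality gives $[F]_{j,v,t}\lesssim[F]_{j,w,t}$ on every level, so we may assume that $v=w$. Let $i\ge j$ and $W=\eps^{-(i-j)Q}$. A cell $E_\nu$ of level $i$ meets $\lesssim1$ cells $E_\kappa$ of level $j$, and each $E_\kappa$ meets $\lesssim W$ cells $E_\nu$. We pass through the intersections $E_\nu\cap E_\kappa$ and compare $\ell^v$ with $\ell^t$ in dimension $\lesssim W$. This gives
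\[
W^{-(1/t-1/v)_+}[F]_{j,v,t}\lesssim[F]_{i,v,t}\lesssim W^{(1/v-1/t)_+}[F]_{j,v,t},
\]
which covers both orders of the two levels.

(3) Each ball meets $\lesssim V$ cells, which costs a factor $V^{(1/v-1/t)_+}$. Each cell meets $\lesssim V$ balls, which costs a factor $V^{1/t}$.
\end{proof}

The next lemma is a stopped random walk. It will provide bounded counterexamples.

\begin{lem}\label{lem:walk}
Take a set $P$ of $n$ levels and finite sets $Y_i\subseteq J_i$, $i\in P$. For $\nu\in\bigcup_iY_i$, let $F_\nu$ be a function with values in a fixed Euclidean space, vanishing outside $B_\nu$, with $|F_\nu|\le1$ and Lipschitz constant $\le1/r_\nu$. Then there are $\sigma_\nu\in\{0,\pm1\}$ such that $|\sum_\nu\sigma_\nu F_\nu|\lesssim\sqrt n$ and such that, for at least $n/2$ levels $i$, one has $\sigma_\nu\neq0$ for at least half of the $\nu\in Y_i$.
\end{lem}

\begin{proof}
Go through the levels in increasing order, and put $Z_i=\sum_{|\nu|<i}\sigma_\nu F_\nu$. For $\nu\in Y_i$, let $\sigma_\nu$ be a new independent random sign if $|Z_i(x_\nu)|\le2\sqrt n$, and $0$ otherwise. The $\sigma_\nu$ are orthogonal, so $\mathbb E|Z_i(x)|^2\le n$ and $\mathbb P(\sigma_\nu=0)\le1/4$. Hence the probability that more than half of the $\sigma_\nu$ of a given level vanish is at most $1/2$. We choose an outcome with at most $n/2$ such levels.

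Given $x$, let $\nu$ be the index of largest level $i$ with $\sigma_\nu\ne0$ and $x\in B_\nu$. If there is none, the sum vanishes at $x$. Otherwise it equals $Z_i(x)+\sigma_\nu F_\nu(x)$, and $|Z_i(x)|\le|Z_i(x_\nu)|+\sum_{i'<i}2\delta\eps^{i-i'}\lesssim\sqrt n$.
\end{proof}

\section{Matrices on Spaces of Sequences}\label{sec:3}

\begin{deff}
Take an integer $h\ge1$ and put $B^h_\mu=B(x_\mu,\eps^{-h}r_\mu)$. A matrix $T$ has \emph{width} $h$ if $T_{\nu\mu}\neq0$ implies $\big||\mu|-|\nu|\big|\le h$, $B_\nu\subseteq B_\mu^h$, and $B_\mu\subseteq B_\nu^h$.
\end{deff}

\begin{lem}\label{lem:two}
Take $p,q\in(0,\infty]$ and a matrix $T$ of width $h$. Assume that $\|T\lambda\|_p\le\Lambda\|\lambda\|_p$ for every finitely supported $\lambda$, and that $\|T\lambda\|_q\le\Lambda\|\lambda\|_q$ if, in addition, $\lambda$ is supported on the levels $\ge h$. Then, for every finitely supported $\lambda$,
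\[
\|T\lambda\|_{p,q}\lesssim h^{|1/p-1/q|}\Lambda\|\lambda\|_{p,q}.
\]
\end{lem}

\begin{proof}
If $\lambda$ is supported on the levels $<h$, then $T\lambda$ is supported on the levels $<2h$. The assertion then follows from the first assumption, \eqref{eq:mono}, and H\"older's inequality in the level. So we assume that $\lambda$ is supported on the levels $\ge h$, and that $p\ne q$.

Call $\mu$ \emph{marginal} for an open set $\Omega$ if $B(x_\mu,2\delta r_\mu)\subseteq\Omega$ but $B^h_\mu\not\subseteq\Omega$. In that case $\delta r_\mu\le d(x,G\setminus\Omega)\le(\delta+\eps^{-h})r_\mu$ for every $x\in B_\mu$. For a given $x$ this leaves $\lesssim h$ possible levels, whence
\begin{equation}\label{eq:marginal}
\sum_{\mu\text{ marginal for }\Omega}\beta(B_\mu)\lesssim h\,\beta(\Omega).
\end{equation}

\step{I} Assume that $p<q$. For $n\in\Z$ put $O_n=\{\Sigma_q\lambda>2^n\}$. Let $I_n$ be the set of $\mu$ in the support of $\lambda$ for which $n$ is the largest integer with $\beta(B_\mu\cap O_n)>\beta(B_\mu)/2$. Put $\Omega_n=\{\Mc\chi_{O_n}>c\}$, with $c>0$ so small that $B(x_\mu,2\delta r_\mu)\subseteq\Omega_n$ for $\mu\in I_n$. The sets $\Omega_n$ decrease, and
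\[
\sum_n2^{np}\beta(\Omega_n)\lesssim\|\lambda\|_{p,q}^p,\qquad\|\lambda\chi_{I_n}\|_q\lesssim2^n\beta(\Omega_n)^{1/q}.
\]
The second estimate holds since, for $\mu\in I_n$, at least half of $B_\mu$ lies in $\Omega_n\setminus O_{n+1}$.

Write $\lambda=\lambda'+\lambda''$, where $\lambda'$ retains, for each $n$, the $\mu\in I_n$ which are marginal for $\Omega_n$. By H\"older's inequality and~\eqref{eq:marginal},
\[
\|\lambda'\|_p^p\lesssim\sum_n\|\lambda\chi_{I_n}\|_q^p\,(h\beta(\Omega_n))^{1-p/q}\lesssim h^{1-p/q}\|\lambda\|_{p,q}^p.
\]
This takes care of $\lambda'$, since $\|T\lambda'\|_{p,q}\le\|T\lambda'\|_p\le\Lambda\|\lambda'\|_p$.

If $m\ge n$, then $\Sigma_qT(\lambda''\chi_{I_m})$ vanishes outside $\Omega_m\subseteq\Omega_n$. Chebyshev's inequality therefore gives
\[
\beta(\{\Sigma_qT\lambda''>2^n\Lambda\})\lesssim\beta(\Omega_n)+\sum_{m<n}2^{(m-n)q}\beta(\Omega_m).
\]
When $q=\infty$ the last sum is absent, because $|\lambda_\mu|\le2^n$ on $\bigcup_{m<n}I_m$. Multiplying by $2^{np}$ and summing, we get $\|T\lambda''\|_{p,q}\lesssim\Lambda\|\lambda\|_{p,q}$.

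\step{II} Assume that $q<p<\infty$, and put $t=(p/q)'$. Take $g\ge0$ with $\|g\|_{L^t}=1$, and let $g_\nu$ be its mean on $B_\nu$. We have to estimate
\[
\int_G(\Sigma_qT\lambda)^qg\dd\beta=\sum_\nu|(T\lambda)_\nu|^qg_\nu\,\beta(B_\nu).
\]
Put $I_n=\{\nu:2^n<g_\nu\le2^{n+1}\}$ and $\Omega_n=\{\Mc g>c2^n\}$, with $c$ so small that $B(x_\nu,2\delta r_\nu)\subseteq\Omega_n$ for $\nu\in I_n$. By H\"older's inequality, \eqref{eq:marginal} and~\eqref{eq:mono}, the $\nu\in I_n$ which are marginal for $\Omega_n$ contribute in total
\[
\lesssim\|T\lambda\|_p^q\Big(h\sum_n2^{nt}\beta(\Omega_n)\Big)^{1/t}\lesssim h^{1-q/p}\Lambda^q\|\lambda\|_{p,q}^q.
\]
For the other $\nu\in I_n$, the value $(T\lambda)_\nu$ only depends on the $\lambda_\mu$ with $B_\mu\subseteq\Omega_n$. These $\nu$ contribute at most
\[
\sum_n2^{n+1}\Lambda^q\int_{\Omega_n}(\Sigma_q\lambda)^q\dd\beta\lesssim\Lambda^q\int_G(\Sigma_q\lambda)^q\Mc g\dd\beta\lesssim\Lambda^q\|\lambda\|_{p,q}^q.
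\]

\step{III} Assume that $q<p=\infty$. Fix $B=B(x,\eps^n)$ and consider $\sum_{|\nu|\ge n}|(T\lambda)_\nu|^q\beta(B_\nu\cap B)$. The levels $<n+h$ contribute at most $h\Lambda^q\|\lambda\|_\infty^q\beta(B)$. The other terms only involve the $\lambda_\mu$ with $|\mu|\ge n$ and $B_\mu\subseteq B(x,(2+\delta)\eps^n)$. The latter ball is covered by $\lesssim1$ balls of radius $\eps^n$, so these terms contribute $\lesssim\Lambda^q\|\lambda\|^q_{\infty,q}\eps^{nQ}$. We conclude by~\eqref{eq:mono}.
\end{proof}

We now turn to the converse.

\begin{deff}
For $\kappa\in J$ and $h\ge1$, put $\widehat B_\kappa=B(x_\kappa,3\delta r_\kappa)$ and
\[
W(\kappa,h)=\{\mu:|\kappa|\le|\mu|<|\kappa|+h,\ B_\mu\subseteq\widehat B_\kappa\}.
\]
Let $\Tc$ be a set of square matrices, each indexed by a finite subset of $J$.
\begin{itemize}
\item $\Tc$ is \emph{bounded} on a space of sequences if the norms of its elements are uniformly bounded.
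\item $\Tc$ is \emph{locally unbounded} if for every $\Lambda>0$ there is $h$ such that, for every $\kappa$ of sufficiently large level, some element of $\Tc$ indexed by $W(\kappa,h)$ has norm $>\Lambda$.
\item $\Tc$ is \emph{closed under gluing} if any finitely many elements with pairwise disjoint index sets are the diagonal blocks of some element of $\Tc$.
\end{itemize}
\end{deff}

\begin{lem}\label{lem:glue}
Take $p,q\in(0,\infty]$ and $\alpha\in\R$. If $\Tc$ is closed under gluing and is locally unbounded on $f^{q,q}_\alpha$, then it is unbounded on $f^{p,q}_\alpha$.
\end{lem}

\begin{proof}
Conjugating by a diagonal matrix, we may assume that $\alpha=0$. We may also assume that $p\neq q$. Fix $\Lambda$, the corresponding $h$, a large level $j_1$ with $3\delta R\eps^{j_1}\le1/2$, and an integer $n\ge h\eps^{-hQ}$. For $0\le m<n$, let $I_m$ be a maximal set of $\kappa\in J_{j_1+mh}$ with $x_\kappa\in B(e,1/2)$ and with pairwise disjoint balls $\widehat B_\kappa$. These balls lie in $B(e,1)$, and their dilates by a fixed factor cover $B(e,1/4)$. Hence $\sum_{\kappa\in I_m}r_\kappa^Q\asymp1$. The sets $W_\kappa=W(\kappa,h)$, $\kappa\in I=\bigcup_mI_m$, are pairwise disjoint.

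\step{I} Let $v<\infty$. Let $\xi$ be supported in $\bigcup_{\kappa\in I}W_\kappa$, with $\|\xi\chi_{W_\kappa}\|_v^v=r_\kappa^Q$ for every $\kappa\in I$. We claim that
\begin{equation}\label{eq:LLN}
\|\xi\|_{t,v}\asymp n^{1/v}\qquad\text{for every }t\in(0,\infty].
\end{equation}
This is clear for $t=v$. Next fix $B=B(x,\eps^l)$ and consider $\sum_{|\mu|\ge l}|\xi_\mu|^v\beta(B_\mu\cap B)$. Each $I_m$ with $j_1+mh\ge l$ contributes $\lesssim\eps^{lQ}$, since its balls $\widehat B_\kappa$ are disjoint. At most one other $I_m$ contributes. As $|\xi_\mu|^v\lesssim\eps^{-hQ}$, its contribution is $\lesssim h\eps^{-hQ}\eps^{lQ}\le n\eps^{lQ}$. Thus $\|\xi\|_{\infty,v}\lesssim n^{1/v}$, and~\eqref{eq:JN} gives all the upper bounds. The lower bounds follow from H\"older's inequality: directly on $B(e,1)$ if $t>v$, and by interpolating $L^v$ between $L^t$ and $L^{2v}$ if $t<v$.

\step{II} For $\kappa\in I$, take $T_\kappa\in\Tc$ indexed by $W_\kappa$ with norm $>\Lambda$ on $f^{q,q}_0$. There are $\lambda^\kappa$ and $\eta^\kappa$ supported in $W_\kappa$ such that
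\[
\|\lambda^\kappa\|_q=\|\eta^\kappa\|_q=r_\kappa^{Q/q},\qquad0\le\Lambda\eta^\kappa\le|T_\kappa\lambda^\kappa|.
\]
Put $\lambda=\sum_\kappa\lambda^\kappa$ and $\eta=\sum_\kappa\eta^\kappa$, and let $T\in\Tc$ have the $T_\kappa$ as diagonal blocks. Take independent random signs $\sigma_\kappa$, and put $\rho=\min(1,p,q)$. Since $\max(|a+b|,|a-b|)\ge|a|$, we have $\mathbb E|T\sum_\kappa\sigma_\kappa\lambda^\kappa|^\rho\ge\frac12(\Lambda\eta)^\rho$ at every index. Jensen's inequality for the norm $\xi\mapsto\||\xi|^{1/\rho}\|_{p,q}^\rho$ then gives
\[
\|T\|\,\|\lambda\|_{p,q}\ge2^{-1/\rho}\Lambda\|\eta\|_{p,q}.
\]
As $\Lambda$ is arbitrary, it remains to see that $\|\lambda\|_{p,q}\lesssim\|\eta\|_{p,q}$. For $q<\infty$ this follows from~\eqref{eq:LLN}.

Let $q=\infty$. Then $\|\lambda\|_{p,\infty}\lesssim1$. In each $W_\kappa$ choose one $\nu$ with $\eta_\nu=1$ and put $\xi_\nu=r_\kappa^Q/\beta(B_\nu)$; put $\xi=0$ elsewhere. By~\eqref{eq:LLN}, the $L^1$ and $L^2$ norms of $\Sigma_1\xi$ are both $\asymp n$. So the set $\{\Sigma_1\xi\ne0\}$ has measure $\gtrsim1$. On this set $\Sigma_\infty\eta\ge1$, whence $\|\eta\|_{p,\infty}\gtrsim1$.
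\end{proof}

\section{Discretization}\label{sec:4}

From now on we take $K,S\in\N$, $N>0$ and $u\in[1,\infty]$, and we put
\[
k=K\Df,\qquad s=S\Df.
\]
The following is~\cite[Definition 4.12]{C}. In the theorems of that paper $u$ is called $p_0$.

\begin{deff}\label{def:atoms}
Let $a_\mu,b_\mu\in\Sr'(G)$, with $a_\mu=\Lc^Sb_\mu$ if $|\mu|\ge1$ and $a_\mu=b_\mu$ if $|\mu|=0$. The family $(a_\mu)$ is a \emph{system of $(K,S,N,u)$-atoms} if both $g=r_\mu^{-s}b_\mu$ and $g=r_\mu^k\Lc^Ka_\mu$ are functions satisfying
\[
\|(1+d(\,\cdot\,,x_\mu)/r_\mu)^Ng\|_{L^u}\le r_\mu^{Q/u}.
\]
It is a \emph{system of strong $(K,S)$-atoms} if each $b_\mu$ is smooth, is supported in $B(x_\mu,2\delta Rr_\mu)$, and satisfies $|Xb_\mu|\le|X|r_\mu^{s-\deg X}$ for $\deg X\le k+s$ (for $\deg X\le k$ if $|\mu|=0$).
\end{deff}

The conditions $\Ab$ and $\Ab^*$ below are those of the introduction.

\begin{teo}\label{teo:syn}
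Take $p,q\in(0,\infty]$ and $\alpha\in\R$, and let $\Xc$ be $B^{p,q}_\alpha(G)$ or $F^{p,q}_\alpha(G)$. The following are equivalent:
\begin{enumerate}
\item there is $C>0$ such that $\|\sum_\mu\lambda_\mu a_\mu\|_\Xc\le C\|\lambda\|_{\Xc_d}$ for every system of $(K,S,N,u)$-atoms and every finitely supported $\lambda$;
\item $\Ab(p,D)$ holds and, if $\Xc=F^{p,q}_\alpha(G)$, so does $\Ab(q,Q)$.
\end{enumerate}
In this case the estimate extends to every $\lambda\in\Xc_d$, with unconditional convergence in $\Sr'(G)$, and every $f\in\Xc$ is such a sum with $\|\lambda\|_{\Xc_d}\lesssim\|f\|_\Xc$.

The same is true for strong $(K,S)$-atoms, if in \textup{(2)} one takes $u=\infty$ and omits the inequalities involving $N$.
\end{teo}

\begin{teo}\label{teo:an}
For the same spaces $\Xc$, the following are equivalent:
\begin{enumerate}
\item there is $C>0$ such that $\|(r_\mu^{-Q}\langle f|a_\mu\rangle)\|_{\Xc_d}\le C\|f\|_\Xc$ for every system of $(K,S,N,u)$-atoms and every $f\in\Sr(G)$;
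\item $\Ab^*(p,D)$ holds and, if $\Xc=F^{p,q}_\alpha(G)$, so does $\Ab^*(q,Q)$.
\end{enumerate}
In this case the estimate extends to every $f\in\Xc$, where $\langle f|a_\mu\rangle$ is given by the absolutely convergent series $\sum_i\langle\Delta_if|\widetilde\Delta_ia_\mu\rangle$.
\end{teo}

\begin{proof}[First part of the proof of Theorems~\ref{teo:syn} and~\ref{teo:an}]
We prove that (2) implies the other assertions.

\step{I} Take $\mu\in J_j$ and $\nu\in J_i$, and put $m=i-j$ and $m_\pm=\max(\pm m,0)$. Splitting $G$ into annuli, we get
\[
r_\mu^{-s}|b_\mu|+r_\mu^k|\Lc^Ka_\mu|\lesssim\sum_{l\in\N}\eps^{lN}g_{\mu,l},
\]
where $g_{\mu,l}\ge0$ vanishes outside $B(x_\mu,\eps^{j-l})$ and $\|g_{\mu,l}\|_{L^u}\le\eps^{jQ/u}$. If $m>0$, write $\Delta_ia_\mu=(\Lc^{-K}\Delta_i)\Lc^Ka_\mu$. If $m\le0$ and $j\ge1$, write $\Delta_ia_\mu=(\Lc^S\Delta_i)b_\mu$. If $i=j=0$, use $a_\mu=b_\mu$. Do the same for $\widetilde\Delta_i$. By~\eqref{eq:kernel}, for every $M>0$,
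\begin{equation}\label{eq:dom}
\sup_{B_\nu^*}\big(|\Delta_ia_\mu|+|\widetilde\Delta_ia_\mu|\big)\lesssim U_{\nu\mu},\qquad U=\sum_{m\in\Z}\sum_{l,n\in\N}\eps^{km_++sm_-+lN+nM}U^{m,l,n}.
\end{equation}
Here $U^{m,l,n}_{\nu\mu}=0$ unless $|\nu|-|\mu|=m$, in which case
\[
U^{m,l,n}_{\nu\mu}=r_\nu^{-Q}\int_{B(x_\nu,\eps^{-n}r_\nu)}g_{\mu,l}\dd\beta.
\]
It follows from~\eqref{eq:dom} that
\[
\Sc\Big(\sum_\mu\lambda_\mu a_\mu\Big)\lesssim U|\lambda|,\qquad r_\mu^{-Q}\sum_i\int_G|\Delta_if|\,|\widetilde\Delta_ia_\mu|\dd\beta\lesssim(U^*\Sc f)_\mu.
\]
By~\eqref{eq:sampling}, the two estimates follow if $U$, respectively $U^*$, is bounded on $\Xc_d$. As these matrices are positive, it suffices to consider finitely supported sequences.

\step{II} Take $t\in\{p,q\}$ and $\lambda\ge0$ supported in $J_j$. Apply Lemma~\ref{lem:amalgam} to $F=\sum_\mu\lambda_\mu g_{\mu,l}$. We use (1) with $v=u$, then (2) with $(v,w)=(1,u)$ to pass to the level $i=j+m$, and finally (3) with $v=1$. This gives
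\begin{equation}\label{eq:U}
\|U^{m,l,n}\lambda\|_t\lesssim\eps^{-nD/\min(1,t)}\,\eps^{-m_+Q(1/u-1/t)_+-m_-Q(1/t-1)_+}\,V_{j,l}^{\gamma_u(t)}\|\lambda\|_t.
\end{equation}

Now let $\lambda\ge0$ be supported in $J_i$, and put $F=\sum_\nu\lambda_\nu\chi_{B(x_\nu,\eps^{i-n})}$. By H\"older's inequality,
\[
((U^{m,l,n})^*\lambda)_\mu\le\eps^{-jQ/u'}\|F\|_{L^{u'}(B(x_\mu,\eps^{j-l}))}.
\]
We use (1) with $v=\infty$, then (2) with $(v,w)=(u',\infty)$ to pass from the level $i$ to the level $j$, and finally (3) with $v=u'$. This gives
\begin{equation}\label{eq:Ustar}
\|(U^{m,l,n})^*\lambda\|_t\lesssim\eps^{-nD/\min(1,t)}\,\eps^{-m_+Q(1/t-1/u')_+}\,V_{j,l}^{1/\min(t,u')}\|\lambda\|_t.
\end{equation}

\step{III} The matrix $U^{m,l,n}$ and its adjoint send distinct levels to distinct levels. Passing from smoothness $0$ to smoothness $\alpha$ multiplies their norms by $\eps^{-m\alpha}$ and $\eps^{m\alpha}$, respectively. They have width $h=|m|+l+n+h_0$, for a fixed $h_0$. We always have $V_{j,l}\le\eps^{-lD}$, and $V_{j,l}=\eps^{-lQ}$ if the input is supported on the levels $\ge h$.

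For Besov spaces we use~\eqref{eq:U} with $t=p$. For Triebel--Lizorkin spaces we use it with $t=p$ and $t=q$, and apply Lemma~\ref{lem:two}. If (2) of Theorem~\ref{teo:syn} holds and $M$ is large, we obtain $\vartheta>0$ such that
\[
\eps^{km_++sm_-+lN+nM}\|U^{m,l,n}\|_{\Xc_d\to\Xc_d}\lesssim h^{|1/p-1/q|}\eps^{\vartheta h}.
\]
Raised to the power $\min(1,p,q)$, these bounds are summable in $m,l,n$. So $U$ is bounded. In the same way, \eqref{eq:Ustar} and (2) of Theorem~\ref{teo:an} show that $U^*$ is bounded.

\step{IV} Take $\lambda\in\Xc_d$ and $\varphi\in\Sr(G)$. Apply the estimate of Theorem~\ref{teo:syn} to finite parts of $\lambda$, with suitably modified arguments. Since $\Xc$ embeds in $\Sr'(G)$, we get $\sum_\mu|\lambda_\mu\langle a_\mu|\varphi\rangle|<\infty$. As $\Sr(G)$ is a Fr\'echet--Montel space~\cite[Theorem 2.15]{C}, the series converges unconditionally in $\Sr'(G)$. The estimate for its sum follows from Fatou's lemma.

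Finally, let $K'\ge K$ and $S'\ge S$. Up to constant factors, strong $(K',S')$-atoms are strong $(K,S)$-atoms, and these are $(K,S,N,u)$-atoms for all $N$ and $u$. This gives sufficiency for strong atoms. It also gives the decomposition of $f\in\Xc$. Indeed, for large $K'$ and $S'$, \cite[Theorems 4.14 and 4.15]{C} provide strong $(K',S')$-atoms with $f=\sum_\mu\lambda_\mu a_\mu$ and $\|\lambda\|_{\Xc_d}\lesssim\|f\|_\Xc$.
\end{proof}

We now prepare the proof of necessity. Fix an integer $H$ with $H\Df>k+s+Q$. For $\nu\in J_i$ put
\[
\tau_\nu=\tau_{i,x_\nu},\qquad\omega_\nu=L_i^H\tau_\nu.
\]
More generally, a \emph{test family} is a family $w_\nu=\zeta_\nu L_{|\nu|}^H\tau_{|\nu|,y_\nu}$ with $|\zeta_\nu|=1$ and $d(y_\nu,x_\nu)\le2\delta Rr_\nu$. Up to a uniform constant, it is a system of $(K',H,N',\infty)$-atoms, for any given $K'$ and $N'$. Let $\Tc$ be the set of all matrices
\[
T_{\nu\mu}=r_\nu^{-Q}\langle a_\mu|w_\nu\rangle,
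\]
where $\mu,\nu$ run through a finite subset of $J$, $(w_\nu)$ is a test family, and $(a_\mu)$ is a system of $(K,S,N,u)$-atoms belonging to $\Sr(G)$. The conditions on atoms and test functions are imposed index by index. Hence $\Tc$ and $\Tc^*=\{T^*:T\in\Tc\}$ are closed under gluing.

\begin{lem}\label{lem:omega}
The following hold on all sufficiently large levels:
\begin{enumerate}
\item for each fixed $H'\in\N$, $\|L_i^{H'}\tau_i\|_{L^2}^2\asymp\eps^{iQ}$ and $\max|L_i^{H'}\tau_i|\asymp1$;
\item there is $n_0$ with the following property. Let $|\vartheta|\le k+s+Q$, and let $(\sigma_\mu)$ be finitely supported, with values in $\{0,\pm1\}$, on levels which differ from one another by at least $n_0$. Then $|\langle\sum_\mu\sigma_\mu r_\mu^\vartheta\omega_\mu|\omega_\nu\rangle|\gtrsim r_\nu^{\vartheta+Q}$ whenever $\sigma_\nu\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only the lower bound in $L^2$ needs proof. Let $m\le i$. By~\eqref{eq:kernel} and Young's inequality, $\|\Phi_{i-m}\tau_i\|_{L^2}\lesssim\eps^{mQ/2}\|\tau_i\|_{L^2}$. Fix $m$ so that the left-hand side is at most $\frac12\|\tau_i\|_{L^2}$. Since $|1-\phi(x)|\le|x|^{H'}$, the spectral theorem gives $\frac12\|\tau_i\|_{L^2}\le\eps^{-mH'\Df}\|L_i^{H'}\tau_i\|_{L^2}$.

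(2) Distinct $\omega_\mu$ of the same level have disjoint supports. If the levels of $\mu$ and $\nu$ differ by $m>0$, move $\Lc^H$ from the function of larger level to the other one. This gives $|\langle\omega_\mu|\omega_\nu\rangle|\lesssim\eps^{mH\Df}\beta(B_\mu\cap B_\nu)$. So the terms with $\mu\ne\nu$ contribute $\lesssim r_\nu^{\vartheta+Q}\sum_{m\ge n_0}\eps^{m(H\Df-|\vartheta|)}$. By (1), the term $\mu=\nu$ prevails if $n_0$ is large.
\end{proof}

\begin{lem}\label{lem:examples}
Take $p,q\in(0,\infty]$ and $\alpha\in\R$. The following hold:
\begin{enumerate}
\item if $\Ab(p,Q)$ fails, then $\Tc$ is locally unbounded on $b^{p,q}_\alpha$;
\item if $\Ab(p,Q)$ fails and $-s<\alpha<k$, then $\Tc$ is unbounded on $f^{p,q}_\alpha$;
\item if $N\le Q_G\gamma_u(p)$, then $\Tc$ is unbounded on $b^{p,q}_\alpha$ and on $f^{p,q}_\alpha$.
\end{enumerate}
If $u=\infty$ and one of the first two inequalities of $\Ab(p,Q)$ fails, then \textup{(1)} and \textup{(2)} remain true when only strong atoms are allowed.
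\end{lem}

\begin{proof}
Fix $\kappa$ of large level $j_0$, and put $r=r_\kappa$ and $z=x_\kappa$. Let $n_0$ be a large fixed integer, as in Lemma~\ref{lem:omega} and with $R\eps^{n_0}\le1/4$. For large $n$ put
\[
P=\{j_0+mn_0:1\le m\le n\},\qquad j_*=j_0+(n+1)n_0,\qquad h=(n+1)n_0+1.
\]
In each case we shall choose atoms, test functions and a sequence $\lambda\ge0$, and consider
\[
\eta_\nu=r_\nu^{-\alpha-Q}\Big|\Big\langle\sum_\mu r_\mu^\alpha\lambda_\mu a_\mu\Big|w_\nu\Big\rangle\Big|.
\]
It suffices to show that the \emph{ratio} $\|\eta\|/\|\lambda\|$, computed in $b^{p,q}_0$ or $f^{p,q}_0$, tends to infinity with $n$, uniformly in $\kappa$. Except for the proof of (3), all indices will lie in $W(\kappa,h)$. Unless otherwise specified, $a_\mu=0$, $\lambda_\mu=0$, and $w_\nu=\omega_\nu$. The letter $c$ denotes a small constant.

For $i\ge j_0+n_0$ put $Y_i=\{\nu\in J_i:d(x_\nu,z)<\delta r\}$. The indicator of one level of $W(\kappa,h)$ has quasi-norm $\lesssim r^{Q/p}$. The indicator of $\{\kappa\}$, or of at least half of $Y_i$, has quasi-norm $\gtrsim r^{Q/p}$.

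For $i\ge j_0$, let $\kappa_i\in J_i$ be the index with $z\in E_{\kappa_i}$. The \emph{chain} is the sequence $\xi$ with $\xi_{\kappa_i}=\eps^{-iQ/p}$ and no other non-zero entries. Its restriction to one level has quasi-norm $\asymp1$. Its restriction to the levels in $P$ has quasi-norm
\begin{equation}\label{eq:chain}
\asymp n^{1/q}\text{ in }b^{p,q}_0,\qquad\asymp n^{1/p}\text{ in }f^{p,q}_0.
\end{equation}
Indeed, for $p<\infty$ the entries grow geometrically, so that $\Sigma_q$ and $\Sigma_p$ are pointwise comparable. For $p=\infty$ one uses $\sum_{i\ge l}\eps^{iQ}\lesssim\eps^{lQ}$.

Finally, suppose that $a_\mu=\sum_\nu\Gamma_\nu(r_\nu/r_\mu)^k\omega_\nu$ is a finite sum over indices with $|\nu|\ge|\mu|\ge1$. Then $a_\mu=\Lc^Sb_\mu$, where, for $\deg X\le k+s$,
\begin{equation}\label{eq:atom}
r_\mu^{\deg X-s}Xb_\mu=\sum_\nu\Gamma_\nu F_{\nu,X},\qquad F_{\nu,X}=(r_\nu/r_\mu)^{k+s-\deg X}r_\nu^{\deg X}XL_{|\nu|}^{H-S}\tau_\nu.
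\end{equation}
Here $|F_{\nu,X}|\lesssim|X|\chi_{B_\nu}$, and $F_{\nu,X}$ has Lipschitz constant $\lesssim|X|/r_\nu$.

\step{I} \emph{Assume that $N\le\theta\gamma_u(p)$, where $\theta=Q$ or $\theta=Q_G$.} Then $\theta>0$ and $\gamma_u(p)>0$. In the first case put $j=j_*$ and $\varrho=\delta r$. In the second case keep $j=j_0$ fixed, allow the constants to depend on it, and put $\varrho=\eps^{-n}$. Let $Y$ and $Y'$ be the sets of $\nu\in J_j$ with $d(x_\nu,z)<\varrho$ and $d(x_\nu,z)<\varrho/2$, respectively. They have comparable cardinalities.

Write $d_{\nu\mu}=1+d(x_\mu,x_\nu)/\eps^j$. For $1\le t\lesssim\varrho/\eps^j$, the number of $\nu\in J_j$ with $d_{\nu\mu}\le t$ is $\asymp t^\theta$. Therefore $\sum_{\nu\in Y}d_{\nu\mu}^{-\theta}$ is $\lesssim n$ for $\mu\in Y$, and $\gtrsim n$ for $\mu\in Y'$. Fix $o\in Y'$ and define a matrix $\Gamma$ on $Y$ as follows:
\begin{itemize}
\item if $p\le1$, it has the single non-zero column $\Gamma_{\nu o}=n^{-1/u}d_{\nu o}^{-\theta/p}$;
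\item if $1<p<u$, then $\Gamma_{\nu\mu}=n^{-1/u}d_{\nu\mu}^{-\theta}$;
\item if $p>1$ and $p\ge u$, it has the single non-zero row $\Gamma_{o\mu}=d_{o\mu}^{-N}$.
\end{itemize}
In these cases $\gamma_u(p)$ equals $1/p-1/u$, $1/u'$, and $1/p'$, respectively. In each of them $\|(d_{\nu\mu}^N\Gamma_{\nu\mu})_\nu\|_{\ell^u}\lesssim1$. So, by~\eqref{eq:atom}, the functions $a_\mu=c\sum_\nu\Gamma_{\nu\mu}\omega_\nu$ are atoms, and $\eta\asymp\Gamma\lambda$ on $Y$. Moreover, $\Gamma$ has norm $\gtrsim n^{\gamma_u(p)}$ on $\ell^p$. To see this, take the $\ell^p$ norm of the column, apply $\Gamma$ to $\chi_Y$, or take the $\ell^{p'}$ norm of the row, respectively. Only one level is involved, so this applies to both kinds of spaces.

\step{II} \emph{Assume that $k\le\alpha$.} In this step and the next we only consider $b^{p,q}_0$. If $q>1$, put
\[
a_\mu=c\sum_{\nu\in Y_{j_*},\ x_\nu\in E_\mu}(r_\nu/r_\mu)^k\omega_\nu\qquad(|\mu|\in P),
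\]
and $\lambda_\mu=1$ when $a_\mu\neq0$. These are strong atoms by~\eqref{eq:atom}. For $\nu\in Y_{j_*}$ we have $\eta_\nu\asymp\sum_{j\in P}\eps^{(j_*-j)(k-\alpha)}\ge n$. The ratio is $\gtrsim n^{1-1/q}$.

If $q\le1$, apply Lemma~\ref{lem:walk} to $F_\nu=c(F_{\nu,X})_X$, $\nu\in\bigcup_{i\in P}Y_i$. Here $\mu=\kappa$, and $X$ runs through a basis, adapted to the filtration, of the operators of degree $\le k+s$. By~\eqref{eq:atom},
\[
a_\kappa=cn^{-1/2}\sum_\nu\sigma_\nu(r_\nu/r)^k\omega_\nu
\]
is a strong atom. Take $\lambda_\kappa=1$. By Lemma~\ref{lem:omega}, $\eta_\nu\gtrsim n^{-1/2}(r_\nu/r)^{k-\alpha}\ge n^{-1/2}$ when $\sigma_\nu\ne0$. The ratio is $\gtrsim n^{1/q-1/2}$.

\step{III} \emph{Assume that $s\le-\alpha$.} If $g$ is smooth and $|Xg|\lesssim|X|\eps^{-j\deg X}$, then the functions $a_\mu=cL_j^S(\pi_\mu g)$, $\mu\in J_j$, are strong atoms with sum $cL_j^Sg$. We take $\lambda_\mu=1$ when $a_\mu\ne0$.

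If $q>1$, use these atoms on all the levels $j\in P$, with $g=L_{j_0}^{H-S}\tau_\kappa$. Then $\eta_\kappa\asymp\sum_{j\in P}(\eps^j/r)^{s+\alpha}\ge n$, and the ratio is $\gtrsim n^{1-1/q}$.

If $q\le1$, use them on the level $j_*$, with
\[
g=n^{-1/2}\sum_{i\in P}\sum_{\nu\in Y_i}\sigma_\nu L_i^{H-S}\tau_\nu.
\]
The $\sigma_\nu$ are given by Lemma~\ref{lem:walk}, so that $|g|\lesssim1$. The derivatives of $g$ are bounded by summing a geometric series. By Lemma~\ref{lem:omega}, $\eta_\nu\gtrsim n^{-1/2}(\eps^{j_*}/r_\nu)^{s+\alpha}\ge n^{-1/2}$ when $\sigma_\nu\ne0$. The ratio is $\gtrsim n^{1/q-1/2}$.

\step{IV} \emph{Assume that $\alpha<k\le\alpha+Q(1/u-1/p)$.} Then $p>u\ge1$. By~\eqref{eq:atom}, the functions
\[
a_{\kappa_j}=c\,\eps^{(j_*-j)(k-Q/u)}\omega_{\kappa_{j_*}}\qquad(j\in P)
\]
are atoms. Let $\lambda$ be the restriction of the chain to $P$. Since $k-Q/u-\alpha\le-Q/p$, we get $\eta_{\kappa_{j_*}}\gtrsim n\,\xi_{\kappa_{j_*}}$. By~\eqref{eq:chain}, the ratio is $\gtrsim n^{1-1/p}$ in $f^{p,q}_0$ and $\gtrsim n^{1-1/q}$ in $b^{p,q}_0$.

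It remains to treat $b^{p,q}_0$ with $q\le1$. Take $\lambda_\kappa=r^{-Q/p}$. If $u>1$, then
\[
a_\kappa=cn^{-1/u}\sum_{i\in P}(\eps^i/r)^{k-Q/u}\omega_{\kappa_i}
\]
is an atom, by~\eqref{eq:atom} and by~\eqref{eq:chain} for $f^{u,1}_0$. Lemma~\ref{lem:omega} gives $\eta_{\kappa_i}\gtrsim n^{-1/u}\xi_{\kappa_i}$ for $i\in P$. The ratio is $\gtrsim n^{1/q-1/u}$.

If $u=1$, take $l$ very large and put
\[
b_\kappa=c\,r^{Q-k}\sum_{j_0<j\le l}\Lc^{-K-S}\Delta_j\dirac_z,\qquad a_\kappa=\Lc^Sb_\kappa.
\]
Then $r^k\Lc^Ka_\kappa=c\,r^Q(\Phi_l-\Phi_{j_0})\dirac_z$. This function satisfies the estimate of Definition~\ref{def:atoms}, uniformly in $l$, by~\eqref{eq:kernel}. So does $r^{-s}b_\kappa$: if $K+S=0$ it is the same function, and otherwise its terms carry the summable factors $(\eps^j/r)^{k+s}$. For $i\in P$, choose $y\in B(z,\delta\eps^i)$ so that $v_i=L_i^{H-K}\tau_{i,y}$ satisfies $|v_i(z)|\gtrsim1$, and put $w_{\kappa_i}=L_i^Kv_i$. Then
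\[
|\langle a_\kappa|w_{\kappa_i}\rangle|=c(\eps^i/r)^kr^Q|\Phi_lv_i(z)-\Phi_{j_0}v_i(z)|\gtrsim(\eps^i/r)^kr^Q,
\]
because $\Phi_lv_i\to v_i$ and $|\Phi_{j_0}v_i|\lesssim\eps^{n_0Q}$. Thus $\eta_{\kappa_i}\gtrsim\xi_{\kappa_i}$ for $i\in P$, and the ratio is $\gtrsim n^{1/q}$.

\step{V} \emph{Assume that $-\alpha<s\le Q(1/p-1)-\alpha$.} Then $p<1$. Take the strong atoms $a_{\kappa_j}=cL_j^S\tau_{j,z}$. By Lemma~\ref{lem:omega}, we may choose $w_{\kappa_i}$ so that $L_i^Sw_{\kappa_i}(z)$ is positive and $\gtrsim1$. As $n_0$ is large, $\operatorname{Re}L_i^Sw_{\kappa_i}\gtrsim1$ on $B(z,\delta\eps^{i+n_0})$. Hence, if $\lambda$ is supported on the $\kappa_j$ with $j\ge i+n_0$,
\[
\eta_{\kappa_i}\gtrsim\sum_j\eps^{(j-i)(s+\alpha+Q)}\lambda_{\kappa_j}\ge\sum_j\eps^{(j-i)Q/p}\lambda_{\kappa_j}.
\]
First let $\lambda$ be the restriction of the chain to the level $j_*$, and let $i\in P$. The ratio is $\gtrsim n^{1/p}$ in $f^{p,q}_0$ and $\gtrsim n^{1/q}$ in $b^{p,q}_0$. For $b^{p,\infty}_0$, let $\lambda$ be the restriction of the chain to $P$, and let $i=j_0$. The ratio is then $\gtrsim n$.

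These steps cover every way in which $\Ab(p,Q)$ can fail. If $-s<\alpha<k$, Steps II and III do not occur. If $u=\infty$, Step IV does not occur, and Steps II, III and V only use strong atoms.
\end{proof}

\begin{cor}\label{cor:nec}
If $\Tc$ is bounded on $\Xc_d$, then \textup{(2)} of Theorem~\ref{teo:syn} holds. The analogous statement holds for strong atoms.
\end{cor}

\begin{proof}
For Besov spaces, use (1) and (3) of Lemma~\ref{lem:examples}. Suppose that $\Tc$ is bounded on $f^{p,q}_\alpha$. By Lemma~\ref{lem:glue}, it is not locally unbounded on $f^{q,q}_\alpha=b^{q,q}_\alpha$. So $\Ab(q,Q)$ holds, by (1) of Lemma~\ref{lem:examples}. In particular $-s<\alpha<k$, and parts (2) and (3) of that lemma give $\Ab(p,D)$. For strong atoms, argue in the same way with the last assertion of the lemma.
\end{proof}

\begin{proof}[Second part of the proof of Theorem~\ref{teo:syn}]
Assume (1). Choose $H$ so large that the part of Theorem~\ref{teo:an} already proved applies to test families. Composing the two estimates, we see that $\Tc$ is bounded on $\Xc_d$. Corollary~\ref{cor:nec} gives (2). The same argument applies to strong atoms.
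\end{proof}

\section{Duality}\label{sec:5}

\begin{teo}\label{teo:dual}
Take $p\in[1,\infty]$, $q\in(0,\infty]$ and $\alpha\in\R$. The pairing between $\Sr(G)$ and $\Sr'(G)$ identifies $F^{p',q'}_{-\alpha}(G)$ antilinearly with the dual of $\mathring F^{p,q}_\alpha(G)$, with equivalent norms.
\end{teo}

Only the case $q<1<p$ is new; the others are in~\cite[Theorem 5.2]{C}. We begin with sequences. Put $\alpha'=-\alpha+Q(1/p-1)_+$ and
\[
\Yc_d=\begin{cases}
b^{p',q'}_{\alpha'}&\text{if }\Xc_d=b^{p,q}_\alpha,\\
f^{p',q'}_{\alpha'}&\text{if }\Xc_d=f^{p,q}_\alpha\text{ and }p\ge1,\\
b^{\infty,\infty}_{\alpha'}&\text{if }\Xc_d=f^{p,q}_\alpha\text{ and }p<1.
\end{cases}
\]

\begin{prop}\label{prop:dual}
Take $p,q\in(0,\infty]$ and $\alpha\in\R$. For every $\eta\in\C^J$, $\|\eta\|_{\Yc_d}$ is comparable to the supremum of $\sum_\mu r_\mu^Q|\lambda_\mu\eta_\mu|$ over the finitely supported $\lambda$ with $\|\lambda\|_{\Xc_d}\le1$.
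\end{prop}

\begin{proof}
This is~\cite[Proposition 5.4]{C}, unless $\Xc_d=f^{p,q}_\alpha$ with $q<1<p$. In that case we may assume that $\alpha=0$ and that $\eta\ne0$ is finitely supported. We have $\|\lambda\|_{p,1}\lesssim\|\lambda\|_{p,q}$; for $p=\infty$, use $|\lambda_\mu|\le\|\lambda\|_\infty^{1-q}|\lambda_\mu|^q$. Hence the case $q=1$ shows that the supremum is $\lesssim\|\eta\|_{p',\infty}$.

For the converse we use the selection of C\'ordoba and Fefferman~\cite{CF}. Go through the support of $\eta$ in order of decreasing $|\eta_\mu|$. Let $F_\mu$ be the part of $B_\mu$ which is not covered by the balls already selected, and select $\mu$ if $\beta(F_\mu)\ge\beta(B_\mu)/2$. Let $I$ be the set of selected indices. The sets $F_\mu$, $\mu\in I$, are disjoint. Put $g=\sum_{\mu\in I}|\eta_\mu|\chi_{F_\mu}$.

Whether or not $\mu$ is selected, $g\ge|\eta_\mu|$ on at least half of $B_\mu$. Thus $\{\Sigma_\infty\eta>t\}\subseteq\{\Mc\chi_{\{g>t\}}\ge1/2\}$ for every $t>0$. By the weak type $(1,1)$ inequality, $\|\eta\|_{p',\infty}\lesssim\|g\|_{L^{p'}}$, also when $p'=1$.

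Put $\lambda_\mu=|\eta_\mu|^{p'-1}$ for $\mu\in I$, and $\lambda_\mu=0$ otherwise. By~\eqref{eq:FS} and disjointness, $\|\lambda\|_{p,q}\lesssim\|g\|_{L^{p'}}^{p'-1}$. On the other hand, $\sum_\mu r_\mu^Q|\lambda_\mu\eta_\mu|\gtrsim\|g\|_{L^{p'}}^{p'}$. So the supremum is $\gtrsim\|g\|_{L^{p'}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:dual}]
Let $q<1<p$. Since $F^{p,q}_\alpha(G)$ embeds in $F^{p,1}_\alpha(G)$, the case $q=1$ shows that every $g\in F^{p',\infty}_{-\alpha}(G)$ defines a functional of norm $\lesssim\|g\|_{F^{p',\infty}_{-\alpha}}$.

For the converse we follow the argument of~\cite{C}. A functional of norm $1$ on $\mathring F^{p,q}_\alpha(G)$ is given on $\Sr(G)$ by $\langle\,\cdot\,|g\rangle$, for a unique $g\in\Sr'(G)$. Choose $y_\mu\in B_\mu^*$ with $|\Delta_{|\mu|}g(y_\mu)|\ge\frac12(\Sc g)_\mu$. By~\eqref{eq:kernel}, the Schwartz functions $a_\mu=r_\mu^Q\Delta_{|\mu|}\dirac_{y_\mu}$ are, up to a constant, atoms with any prescribed parameters. Moreover, $|\langle a_\mu|g\rangle|\ge\frac12r_\mu^Q(\Sc g)_\mu$. Choosing the arguments of the $\lambda_\mu$ suitably, Theorem~\ref{teo:syn} gives
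\[
\sum_\mu r_\mu^Q|\lambda_\mu|(\Sc g)_\mu\lesssim\|\lambda\|_{f^{p,q}_\alpha}
\]
for every finitely supported $\lambda$. By Proposition~\ref{prop:dual} and~\eqref{eq:sampling}, $\|g\|_{F^{p',\infty}_{-\alpha}}\lesssim1$.
\end{proof}

\begin{proof}[Second part of the proof of Theorem~\ref{teo:an}]
Choose $H$ so large that Theorem~\ref{teo:syn} applies to test families. Since $T^*_{\mu\nu}=r_\mu^{-Q}\langle w_\nu|a_\mu\rangle$, condition (1) implies that $\Tc^*$ is bounded on $\Xc_d$. We show that this forces (2).

By Proposition~\ref{prop:dual}, the norm of $T$ on $\Yc_d$ is $\lesssim$ the norm of $T^*$ on $\Xc_d$. Let $\Ab'(\theta)$ denote the condition $\Ab(p',\theta)$ with $\alpha'$ in place of $\alpha$. By direct computation, the first inequalities of $\Ab'(\theta)$ and $\Ab^*(p,\theta)$ coincide for every $p$, and all three coincide if $p\ge1$.

\step{I} Suppose that $\Ab^*(p,\theta)$ fails, where $\theta=Q$ or $\theta=Q_G$. We claim that $\Tc^*$ is unbounded on $b^{p,q}_\alpha$, and locally unbounded if $\theta=Q$ and $p=q$. If $\Ab'(\theta)$ fails, this follows from Lemma~\ref{lem:examples} applied to $b^{p',q'}_{\alpha'}$. Otherwise $p<1$, and either $N\le\theta/p$ or $s\le\alpha$. We use the notation of the proof of that lemma.

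If $N\le\theta/p$, take the atoms $a_\mu=c\,d_{o\mu}^{-N}\omega_o$, $\mu\in Y$, of Step I there. The column of $T^*$ of index $o$ has $\ell^p$ norm $\gtrsim n^{1/p}$. This example involves a single level.

If $s\le\alpha$, take the atoms $a_\mu=cL_{|\mu|}^S\tau_\mu$. For $f\in\Sr(G)$,
\begin{equation}\label{eq:coeff}
r_\mu^{-\alpha-Q}\langle f|a_\mu\rangle=c\,r_\mu^{s-\alpha-Q}\int_G(\Lc^Sf)\,\tau_\mu\dd\beta.
\end{equation}
Let $f=r^\alpha\omega_\kappa$. By Lemma~\ref{lem:omega}, some unimodular multiple of $L_{j_0}^S\omega_\kappa$ has real part $\gtrsim1$ on a ball of radius $\asymp r$. If $B_\mu$ lies in this ball, then~\eqref{eq:coeff} has modulus $\gtrsim(r_\mu/r)^{s-\alpha}$. Using the levels in $P$, we get a matrix of norm $\gtrsim\|(\eps^{mn_0(s-\alpha)})_{1\le m\le n}\|_{\ell^q}$. This tends to infinity unless $s=\alpha$ and $q=\infty$.

In that last case $p\ne q$, so only unboundedness is needed. Take $f=\sum_{i\in P}\sum_{\nu\in Y_i}\pm r_\nu^\alpha\omega_\nu$. Its coefficients have quasi-norm $\asymp r^{Q/p}$ in $b^{p,\infty}_\alpha$, and $\Lc^Sf=\sum_\nu\pm L^S_{|\nu|}\omega_\nu$. The function $\sum_\nu|L_{|\nu|}^S\omega_\nu|^2$ is $\lesssim n$, and its integral is $\gtrsim nr^Q$ by Lemma~\ref{lem:omega}. By Khintchine's inequality, there are signs for which $\|\Lc^Sf\|_{L^p}\gtrsim\sqrt n\,r^{Q/p}$. By uniform continuity, the sequence~\eqref{eq:coeff}, restricted to a sufficiently large level, has quasi-norm $\gtrsim\|\Lc^Sf\|_{L^p}$. This proves the claim, and with it the theorem for Besov spaces.

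\step{II} Suppose that $\Tc^*$ is bounded on $f^{p,q}_\alpha$. Lemma~\ref{lem:glue} and Step I, applied to $b^{q,q}_\alpha$, give $\Ab^*(q,Q)$. Corollary~\ref{cor:nec}, applied to $\Yc_d$, gives $\Ab'(D)$. If $p\ge1$, this is $\Ab^*(p,D)$. If $p<1$, it gives the first inequality of $\Ab^*(p,D)$. The second one is part of $\Ab^*(q,Q)$, and the third follows from the single-level example in Step I.
\end{proof}

\end{document}
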